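\documentclass[aps,pra,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hon}{\mathcal{H}}
\newcommand{\Hd}{H^{\downarrow}}
\newcommand{\Hu}{H^{\uparrow}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Device-Independent Anonymous Communication at Constant Noise and Constant Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a recent device-independent protocol for anonymous communication, the probability of identifying the sender among $k$ honest agents is bounded by $1/k+\sqrt{\epsilon}$, where $\epsilon$ is the deficit in the Bell violation of the shared GHZ states. We give a protocol that achieves $1/k+2^{-S}$ for any chosen $S$ while the noise stays fixed. It uses no private channels, and the proof covers finite runs, devices with memory and agents who lie in the tests. Classical messages are sent at a constant rate, which tends to the optimal one bit per GHZ state as the noise vanishes. The same anonymity holds for generating an EPR pair of certified fidelity, even if the abort decision is made public.
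\end{abstract}

\maketitle

\section{Introduction}

Encryption hides what is said in a network, but it does not hide who is speaking. The basic tool for hiding the speaker is the secure computation of a parity. If $n$ agents can learn the XOR of their inputs and nothing else, then they can also broadcast, veto and notify anonymously \cite{Chaum,BT}. Classically this is done with a secret key for every pair of agents. A single GHZ state $\ket{\psi_n^+}=(\ket{0}^{\otimes n}+\ket{1}^{\otimes n})/\sqrt2$ can replace one bit of all these keys, and it can also be turned into an anonymous EPR pair \cite{CW}. Later protocols allow an untrusted source, but use trusted measurements and private channels \cite{Brassard,Unni,Grasselli22}.

Das \emph{et al.} \cite{Das} proposed a device-independent (DI) scheme without private channels. They test the GHZ states with a Bell operator of maximal value $n+1$. For a value $n+1-\epsilon$, they bound the probability of identifying the sender among $k$ honest agents by
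\begin{equation}\label{old}
\Pr[\text{guess}]\le \frac1k+\sqrt\epsilon .
\end{equation}
This estimate is computed for Pauli measurements on a state of given Bell value. It does not treat devices with memory, or agents who misreport during the test, which is a known danger for GHZ tests \cite{WBA}. Earlier, Hayashi and Koshiba \cite{HK} used self-testing with colluding players to produce the \emph{zero-sum keys} that a parity computation consumes. For fixed $n$, their protocol keeps one of $N$ copies, has error $O(N^{-1/8})$, and tolerates only noise that vanishes with $N$.

GHZ self-testing is now available with dishonest parties \cite{MB} and with much better robustness \cite{Cao,KZ}. However, sharper self-testing cannot remove the noise term as long as raw outcomes mask the inputs. Suppose the source replaces a fraction $\epsilon/n$ of the states by $\sigma_x$ product eigenstates of even parity. The Bell value of Ref.~\cite{Das} drops by $\epsilon$, and in those rounds the source can read every input.

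Exponentially small error at constant noise can be obtained for classical messages by running DI key distribution \cite{AF} between all pairs. Each agent must then receive about $n-1$ qubits or more per anonymous bit. DI conference key agreement \cite{RMW,CRS} avoids pairwise links, but its key is known to all participants. Secret sharing from noisy GHZ states has been analysed with trusted devices \cite{ChenLo,Brooks}, and device-independently against collective attacks \cite{MP}. It protects the string of one dealer, whereas anonymity requires joint protection of all honest agents against an unknown coalition.

In this work we distill zero-sum keys directly from noisy GHZ correlations, against any coalition and general attacks on the devices. This replaces Eq.~\eqref{old} by
\begin{equation}\label{new}
\Pr[\text{guess}]\le \frac1k+2^{-S},
\end{equation}
both for classical messages and for EPR pair generation. Below a noise threshold, $\ell$ anonymous bits cost $O(\ell+n^2(S+\log n))$ GHZ states. At low noise the rate approaches one bit per state. We show that this is optimal, and better by a factor $n-1$ than pairwise keys allow. If one public random seed is available, every $\epsilon\le0.18$ is tolerated, for all $n$ and $k$. Without a seed, the threshold depends only on $k/n$. To our knowledge, no earlier DI protocol for this task has a positive rate independent of $n$.

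\section{Quantum anonymous communication}

There are $n\ge3$ agents, of whom an unknown set $\Hon$ of $k\ge2$ are honest. The adversary, Eve, controls the source and the other agents. Agents speak in turn over an authenticated broadcast channel. A missing or malformed message is replaced by a fixed valid one. We make the following assumptions, which are the usual ones in DI cryptography.
\begin{enumerate}
\item[(A1)] Honest agents have private randomness and trusted classical computers.
\item[(A2)] Each honest agent has a device built by Eve, of arbitrary finite dimension and with quantum memory. At the start of a round Eve may send any system into it. For the rest of the round it receives only its owner's setting, to which it responds with an arbitrary two-outcome instrument. It emits nothing but this outcome, and only to its owner.
\item[(A3)] Devices that have produced keys are not used again \cite{BCK}. Entanglement generation uses a second set of devices.
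\end{enumerate}

Security needs no further assumption. To discuss when the protocols succeed, call an honest implementation \emph{$p$-good} if it makes the intended qubit measurements on independent copies of a state that violates each of the relations
\[
X_1\cdots X_n=+1,\qquad Y_iY_j\prod_{l\ne i,j}X_l=-1\quad(i\neq j)
\]
with probability at most $p$. White noise of visibility $v$ gives $p=(1-v)/2$. A state of Bell deficit $\epsilon$ in the sense of Ref.~\cite{Das} has GHZ fidelity at least $1-\epsilon/4$, so one can take $p=\epsilon/4$.

Logarithms are binary and $h$ is the binary entropy. Define
\begin{equation}\label{g}
g(e)=1-h\Big(\tfrac12+\tfrac12\sqrt{2(1-2e)^2-1}\Big)\quad\text{for }0\le e\le\tfrac{2-\sqrt2}{4},
\end{equation}
and $g(e)=0$ for larger $e$. Given the number of rounds $N$, an integer $S\ge1$ and the noise level $p$, put
\begin{gather*}
m=\tbinom n2,\qquad \nu=2S+2\lceil\log 6n\rceil,\qquad \xi=(m\nu/N)^{1/3},\qquad \gamma=\xi/m,\qquad q=p+\xi,\\
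\mu=-g'(q),\qquad d=\lceil Nh(q)\rceil+\nu,\qquad
\Delta=\big\lceil N[1-g(q)+(12+4\mu)\xi]\big\rceil+2d .
\end{gather*}
We assume throughout that $q\le1/8$ and that the key length $\ell$ below is positive. In the first protocol, settings $0$ and $1$ are meant to be $X$ and $Y$.

\begin{protocol}\textbf{Key Distillation}\label{KD}\end{protocol}
\noindent\textbf{Input:} $N$ rounds of an untrusted source.\\
\textbf{Goal:} Keys $K_1,\dots,K_n\in\F_2^\ell$ that sum to zero and are otherwise random and secret.
\begin{enumerate}
\item \textit{Measurement.} In each round, after delivery, the pairs $i<j$ are called in a fixed order. When $(i,j)$ is called, agent $i$ claims the round with probability $\gamma$. The first claim ends the calling.

If there is no claim, this is a \emph{key round}: everyone uses setting $0$ and records the outcome as a raw bit. Otherwise everyone records the raw bit $0$, and the pair $(i,j)$ is tested in the following order.\footnote{In key rounds the settings are entered at the time reserved for step (b), so that timing tells a tested device nothing.}
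\begin{enumerate}
\item Agent $i$ broadcasts a random bit $z$. The first agent outside $\{i,j\}$ uses setting $z$, and the others outside $\{i,j\}$ use setting $0$. They broadcast their outcomes, whose XOR is $c$.
\item Agent $i$ broadcasts a random bit $x$. Agents $i$ and $j$ use settings $x$ and $x\oplus z$ and broadcast their outcomes $a$ and $b$. The test is lost if $a\oplus b\oplus c\ne x\vee z$.
\end{enumerate}
\item \textit{Estimation.} Abort if there were more than $2\xi N$ tests, or if some pair lost more than $q\gamma N$. Otherwise agent $l$ holds a raw string $\ba_l\in\F_2^N$.
\item \textit{Error correction.} Agent $1$ broadcasts a random matrix $J\in\F_2^{d\times N}$, and every agent broadcasts $J\ba_l$. Agent $1$ adds to her string the first minimum-weight solution $\mathbf e$ of $J\mathbf e=\bigoplus_lJ\ba_l$.
\item \textit{Parity checks.} For each pair $i<j$ in turn, agent $i$ broadcasts a random matrix $V\in\F_2^{\nu\times N}$. Every agent broadcasts $V\ba_l$, with $i$ and $j$ speaking last. Abort if the XOR is not zero.
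\item \textit{Hashing.} A subspace $U\subset\F_2^N$ of dimension $\ell$ is selected in one of two ways.
\begin{enumerate}
\item[(I)] \emph{With a seed.} A public random string, revealed only now, selects a uniform $U$ with $\ell=N-\Delta$. One simultaneous broadcast is enough to supply it.
\item[(II)] \emph{Without a seed.} Starting from $\F_2^N$, each agent in turn broadcasts a uniform subspace of codimension $\lceil\Delta/k\rceil$ in the previous one. The last is $U$, so $\ell=N-n\lceil\Delta/k\rceil$. Any known lower bound may be used for $k$.
\end{enumerate}
Agent $l$ outputs $K_l=G\ba_l$, where the rows of $G$ are the reduced echelon basis of $U$.
\end{enumerate}

The keys are spent in the standard way \cite{Chaum,HK}.

\begin{protocol}\textbf{Parity}\label{PAR}\end{protocol}
\noindent\textbf{Input:} Agent $l$ holds a string $x_l$.\\
\textbf{Goal:} Compute $\bigoplus_lx_l$.
\begin{enumerate}
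\item Each agent broadcasts the XOR of $x_l$ with the next unused bits of $K_l$.
\item The output is the XOR of the broadcasts.
\end{enumerate}

No device ever sees an input. For an anonymous broadcast, the sender inputs her message and the others input zero. Logical OR, notification and collision detection also reduce to Parity \cite{BT,Das}.

We now turn to entanglement between a sender $s$ and a receiver $r$. As in Refs.~\cite{Pappa,Unni,Das}, the useful round is hidden among tests, and as in Ref.~\cite{Grasselli22} the outcomes are collected by a masked Parity call. The sender tests \emph{all} pairs, and only before the useful round. This makes her verdict independent of who she is.

The devices now have four settings, meant to be $X$, $Y$ and $W_y=(X-(-1)^yY)/\sqrt2$ for $y=0,1$. An \emph{instruction} is a setting or the word \textsc{keep}. Instructions are sent in the nine-bit code of Annexure-I. Fix a number of rounds $L$ and a margin $0<\zeta\le1/4$, and put
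\[
b_*=2\sqrt2(1-2p)-\zeta,\qquad \Theta=8(S+2\log n)/\zeta .
\]

\begin{protocol}\textbf{Anonymous Entanglement Generation}\label{AEG}\end{protocol}
\noindent\textbf{Input:} Keys of length $(9n+1)L$. The sender chooses $r$ and a secret uniform $T\in\{1,\dots,L\}$.\\
\textbf{Goal:} An EPR pair between $s$ and $r$.

Unspecified Parity inputs are zero. The sender also acts as an ordinary agent, and XORs the inputs of her two roles. In each round $t=1,\dots,L$, after delivery:
\begin{enumerate}
\item If $t<T$, the sender draws a uniform ordered pair $P_t$ of distinct agents and uniform bits $x,y$. The first agent of $P_t$ is assigned $X$ if $x=0$ and $Y$ if $x=1$. The second is assigned $W_y$. If $t=T$, agents $s$ and $r$ are assigned \textsc{keep}. Every other instruction is $X$.
\item For each agent $l$ there is one Parity call. The sender inputs the encoded instruction for $l$. Agent $l$ inputs a random mask, which she removes from the output.
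\item Each agent determines a bit. An agent who is idle, or who receives an invalid word, takes a random bit and is idle from then on. Otherwise, on a setting she takes the outcome of her device, and on \textsc{keep} she takes $0$ and becomes idle. An idle agent leaves her device closed and privately discards later deliveries.
\item All agents input their bits to Parity, and the sender adds a random mask. Removing it, she obtains $c_t$.
\item If $t<T$, she computes the score $b_t=4(-1)^{c_t+xy}$ and adds $b_t-b_*$ to a counter for $P_t$, initially zero.
\end{enumerate}
The sender accepts if no counter has ever been below $-\Theta$.

\section{Certification of GHZ correlation with dishonest agents}

The test in Protocol~\ref{KD} is the Mermin game \cite{Mermin}, with Eve allowed to be the third player. In a key round she need not measure, so we must bound the entropy given her whole quantum system. The function $g$ is known from the case of three players who are separate from Eve \cite{GMKB}. The following short argument shows that it applies here too.

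\begin{theorem}\label{single}
Let $\tau$ be a state of two devices $D_i,D_j$ and a system $E$. Suppose that some measurements on $E$, depending only on $z$, produce a bit $c$ with which the test is lost with probability $e$. Then the outcome $a$ of $D_i$ for setting $0$ satisfies $H(a|E)_\tau\ge g(e)$. Moreover, $g$ is convex and nonincreasing.
\end{theorem}

\pf We have
\[
1-h\Big(\frac{1+\sqrt t}2\Big)=\sum_{r\ge1}\frac{t^r}{2r(2r-1)\ln2}.
\]
The function $t(e)=2(1-2e)^2-1$, continued by zero beyond its first root, is nonnegative, convex and nonincreasing. Hence so is $g$.

Let $A_x,B_y,C_z$ be the three players' observables, with $\|C_z\|\le1$. Then $4(1-2e)=\langle M\rangle$, where
\[
M=(A_0B_0-A_1B_1)C_0-(A_0B_1+A_1B_0)C_1 .
\]
By Naimark dilation and Jordan's lemma, we may take each device to be a direct sum of qubits on which its observables are traceless reflections. Measuring the block labels changes neither $e$ nor the state of $(a,E)$. Since conditional entropy is concave and $g$ is convex, it suffices to treat one block.

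Choose bases with $A_0=B_0=X$, and with $A_1,B_1$ in the $XY$ plane at angles $\vartheta_1,\vartheta_2$ from $X$. Then $M$ commutes with $Z_iZ_j$. On the eigenspaces $Z_iZ_j=\pm1$ its norm is at most
\[
\lambda_\pm=2\Big|\sin\frac{\vartheta_1\pm\vartheta_2}2\Big|+2\Big|\cos\frac{\vartheta_1\mp\vartheta_2}2\Big| ,
\]
and $\lambda_+^2+\lambda_-^2\le16$. If $w$ is the probability of $Z_iZ_j=-1$, then
\[
4(1-2e)\le(1-w)\lambda_++w\lambda_-\le4\sqrt{(1-w)^2+w^2}.
\]
This gives $(1-2w)^2\ge t(e)$. The uncertainty relation $H(X_i|E)+H(Z_i|D_j)\ge1$ \cite{Berta} now yields $H(a|E)\ge1-h(w)\ge g(e)$. \eop

\section{Security analysis}

Let $\rho$ be the subnormalised state, on the event that Protocol~\ref{KD} does not abort, of the honest keys, the transcript, Eve's systems and the second set of devices. Let $\mathcal T$ be the channel that adds a uniformly random zero-sum tuple to the honest keys. In $\mathcal T(\rho)$, nothing is known about these keys beyond their sum. Define
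\[
R(p)=g(p)-2h(p).
\]

\begin{theorem}\label{keys}
Both versions of Protocol~\ref{KD} have the following properties.
\begin{enumerate}
\item[(a)] For every attack allowed by (A1)--(A3), $\frac12\|\rho-\mathcal T(\rho)\|_1\le2^{-S}$.
\item[(b)] If all agents are honest, the probability of outputting keys with nonzero sum is at most $2^{-S}$. If the implementation is also $p$-good, the probability of aborting is at most $2^{-S}$.
\item[(c)] As $n^2(S+\log n)/N\to0$, the rate $\ell/N$ tends to $R(p)$ in version I. At fixed $k/n$, it tends to $1-\frac nk[1-R(p)]$ in version II.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof sketch:} Fix an honest pair. Theorem~\ref{single} and the chain rule of Ref.~\cite{GEAT} give the two raw strings an entropy of about $Ng(p)$. We modify the usual argument because the devices announce outcomes during the run and can leak their memory through them. Next, $\ba_i$ must remain unpredictable given the $N$-bit string $\ba_i\oplus\ba_j$. Subtracting the length of that string would leave nothing. We show that after the check in Step~4, revealing it costs only $2\nu$ bits. Finally, we show that hashing works even when dishonest agents choose some of its stages. The full proof is in Annexure-III.\medskip

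The function $R$ is decreasing, with $R(0)=1$, $R(0.01)>0.69$ and $R(0.045)>0$. Version I therefore works for $\epsilon\le0.18$, and for white noise with $v\ge0.91$, whatever $n$ and $k$ are. At $\epsilon=0.04$, Eq.~\eqref{old} leaves Eve an advantage of up to $0.2$. At the same noise, version I delivers $0.69$ bits per state with negligible advantage, and version II delivers $0.39$ if half of the agents are honest.

\begin{theorem}\label{guess}
Suppose that Protocol~\ref{KD} is followed by Protocol~\ref{AEG}, or by an anonymous broadcast of a given message, with exactly one honest sender. Give Eve the sender's verdict as well. Her final state is then within trace distance $2^{-S}$ of a state that does not depend on $s\in\Hon$, nor on $r$ as long as $r\in\Hon$. In particular, for a sender uniform in $\Hon$ and a receiver who is either honest or a fixed dishonest agent,
\[
\Pr[\text{guess}]\le\frac1k+2^{-S}.
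\]
\end{theorem}

\noindent\textit{Proof sketch:} With ideal keys, nothing before round $T$ depends on the roles. From round $T$ on, everything that depends on the honest roles is masked. See Annexure-III.\medskip

As usual in DI statements, entanglement is certified up to local channels.

\begin{theorem}\label{fid}
Let $s$ and $r$ be honest, and let $\mathsf{acc}$ be the event that Protocol~\ref{KD} does not abort and the sender accepts in Protocol~\ref{AEG}. There are local channels that extract from their devices, at the end of round $T$, two qubits whose EPR fidelity $F$ satisfies
\[
\E[F\,|\,\mathsf{acc}]\ge1-4p-\zeta-\frac{n^2(\Theta+7)/L+2^{-S}}{\Pr[\mathsf{acc}]} .
\]
Here $F$ counts as zero unless both agents acted on \textsc{keep} in round $T$. Each channel depends only on the measurements of its own device in that round and, for the sender, on $c_T$. For honest agents and a $p$-good implementation, $\Pr[\mathsf{acc}]\ge1-3\cdot2^{-S}$.
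\end{theorem}

\noindent\textit{Proof sketch:} Eve cannot distinguish round $T$ from a test of $(s,r)$. The counters force the average CHSH value of such tests to be almost $b_*$. See Annexure-III.\medskip

Finally, the limiting rate $R(0)=1$ cannot be improved, even with trusted devices.

\begin{theorem}\label{converse}
Consider an $\ell$-bit parity protocol that uses only local operations, broadcast and a shared state of which agent $1$ holds $N$ qubits. Run it honestly with independent uniform $x_1,x_2$ and all other inputs zero. Suppose it fails with probability at most $\eta$. Suppose also that $x_1$ is within trace distance $\eta$ of being uniform and independent of the transcript together with a purification of the shared state. Then $(1-2\eta)\ell\le N+2$.
\end{theorem}

The proof, given in Annexure-III, applies equally to the $n-1$ independent keys that agent $1$ holds in the pairwise scheme. There it gives $(1-2\eta)(n-1)\ell\le N+2$.

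\section{Conclusion}

We have shown that noise in the shared GHZ states need not limit DI anonymity. Below a threshold it only lowers the rate of classical messages and the fidelity of the EPR pair, while the adversary's advantage is exponentially small.

Several limitations remain. The finite-size constants are not optimised, losses count as noise, and dishonest agents can always jam the communication. The fidelity certificate has an error of order $1/L$. Our anonymity statement ends with the delivery of the pair, since device outputs that the sender later passes to a dishonest receiver could identify her. It is open whether the rate $R(p)$ can be reached without a seed when few agents are honest.

\section*{Annexure-I}

An \emph{ideal Parity call} tells Eve only the XOR $x_\Hon$ of the honest inputs. She then chooses a \emph{shift}, and the output is $x_\Hon$ plus the shift.

\begin{lemma}\label{ideal}
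With keys in the state $\mathcal T(\rho)$, every attack on a sequence of calls to Protocol~\ref{PAR} can be reproduced with ideal calls.
\end{lemma}

\pf Give Eve the sum $K_\Hon$ of the honest keys. Conditioned on everything she holds, the honest keys are uniform subject to this sum, independently in each position. The honest broadcasts in a call are therefore uniform subject to having sum $x_\Hon\oplus K_\Hon$ on the positions used, and she can sample them herself from $x_\Hon$. The shift is the XOR of $K_\Hon$ and the dishonest broadcasts. \eop

To protect instructions against shifts we use the manipulation detection code of Ref.~\cite{AMD}. Identify the five instructions with elements of $\F_8$, and encode $w$ as $(w,\omega,\omega^3+w\omega)$ with $\omega$ uniform in $\F_8$. All other words are invalid.

\begin{lemma}\label{code}
For every instruction and every fixed nonzero shift, the shifted word is valid with probability at most $1/4$.
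\end{lemma}

\pf For a shift $(u_1,u_2,u_3)$, validity requires
\[
u_2\omega^2+(u_2^2+u_1)\omega+u_2^3+(w+u_1)u_2+u_3=0 .
\]
This is a nonzero polynomial in $\omega$ of degree at most two, so it has at most two roots. \eop

\section*{Annexure-II}

\subsection*{R\'enyi entropies}

For $1<\alpha\le2$ and positive operators with $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$, let
\[
Q_\alpha(\rho\|\sigma)=\Tr\big[(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}})^\alpha\big].
\]
For a state $\sum_a\ketbra{a}{a}\otimes\rho^a_E$, define $\Hd_\alpha(A|E)$ by
\[
2^{-(\alpha-1)\Hd_\alpha(A|E)}=\sum_aQ_\alpha(\rho_E^a\|\rho_E).
\]
The entropy $\Hu_\alpha$ is defined in the same way, with $\rho_E$ replaced by the state $\sigma_E$ that minimises the sum. We use the following published facts. The first two can be found in Ref.~\cite{Tom}, the next two in Appendix B of Ref.~\cite{EAT}, and the last is Lemma 1.2 of Ref.~\cite{GEAT}.
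\begin{enumerate}
\item[(F1)] $Q_\alpha$ is additive over direct sums and does not increase under channels.
\item[(F2)] $Q_\alpha(\rho\|\sigma)+Q_\alpha(\rho'\|\sigma)\le Q_\alpha(\rho+\rho'\|\sigma)$, and $Q_\alpha(\rho\|\sigma)\le\Tr\rho$ if $\rho\le\sigma$.
\item[(F3)] For a bit $A$ and $0<\beta<0.4$, we have $0\le\Hd_{1+\beta}(A|E)\le1$ and $\Hd_{1+\beta}(A|E)\ge H(A|E)-6\beta$.
\item[(F4)] $H^\delta_{\min}(A|E)\ge\Hu_\alpha(A|E)-\log(2/\delta^2)/(\alpha-1)$ for $0<\delta<1$. Smoothing is in purified distance and can keep $A$ classical.
\item[(F5)] Let $1<\alpha<2$, and let a channel $\mathcal M:DE\to A'D'E'$ satisfy $\Tr_{A'D'}\circ\mathcal M=\mathcal R\circ\Tr_D$ for some channel $\mathcal R$. Then for all $\rho_{ADE}$,
\[
\Hd_\alpha(AA'|E')_{\mathcal M(\rho)}\ge\Hd_\alpha(A|E)_\rho+h_{\mathcal M},\qquad
h_{\mathcal M}=\inf_{\omega_{DE\tilde E}}\Hd_{1/(2-\alpha)}(A'|E'\tilde E)_{\mathcal M(\omega)} .
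\]
\end{enumerate}

The entropy $\Hu_\alpha$ is better suited to leakage, so we first transfer the chain rule to it.

\begin{lemma}\label{chain}
For classical $A$ and $A'$, (F5) also holds with $\Hu_\alpha$ on both sides and the same $h_{\mathcal M}$.
\end{lemma}

\pf Let $\sigma$ be optimal for $\rho$, and choose $t>0$ with $t\rho_E\le\sigma$. Let $\pi_A$ be uniform on $w$ new symbols, and put
\[
\rho'=t\rho+\pi_A\otimes\ketbra{0}{0}_D\otimes(\sigma-t\rho_E).
\]
Then $\rho'_E=\sigma$ and $\mathcal M(\rho')_{E'}=\mathcal R(\sigma)$. Apply (F5) to $\rho'$ and drop the new symbols from the output sum. Using (F2), we get
\[
t^\alpha\sum_{a,a'}Q_\alpha\big(\mathcal M(\rho)_{E'}^{aa'}\big\|\mathcal R(\sigma)\big)\le2^{-(\alpha-1)h_{\mathcal M}}\Big[t^\alpha\sum_aQ_\alpha(\rho_E^a\|\sigma)+w^{1-\alpha}\Big].
\]
Now let $w\to\infty$. \eop

\subsection*{Entropy of the raw strings}

Call a subnormalised state \emph{$\kappa$-bounded} if there is $\sigma\ge0$ with $\Tr\sigma\le1$ and $\rho^a_E\le2^{-\kappa}\sigma$ for all $a$. Put
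\[
\delta=2^{-\nu/2},\qquad\beta=\frac{\xi\gamma}{2(1+\mu)} .
\]
Fix honest agents $i<j$. Let $D$ consist of their two devices and any outcomes awaiting announcement. Let $E$ contain everything else except their raw bits. In particular, $E$ contains the other honest agents and a classical copy of the transcript.

\begin{lemma}\label{raw}
The subnormalised state of $(\ba_i,\ba_j)$ and $E$ on passing Step~2 is within $2\delta$, in trace norm, of a $\kappa_1$-bounded state, where
\[
\kappa_1=N[g(q)-8\xi]-(\nu+1)(1+1/\beta).
\]
\end{lemma}

\pf Put $\alpha=1+\beta/(1+\beta)$, so that $1/(2-\alpha)=1+\beta$. Also put
\[
g_0=g(q)+\mu q,\qquad \lambda_0=(1+\xi)\mu/\gamma,\qquad\lambda=\lceil\lambda_0\rceil,\qquad\theta=\beta\ln2 .
\]
By convexity, $g(e)\ge g_0-\mu e$ for all $e$, and hence $\mu q\le g_0\le g(0)=1$.

As in Ref.~\cite{EAT}, we keep track of statistics with auxiliary randomness. The secret register $A$ collects the raw bits of $i$ and $j$ together with fictitious uniform \emph{padding} bits. We divide each round into two parts.

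\smallskip\noindent\emph{First part.} The channel $\mathcal M$ consists of the delivery, the calling of pairs, and one of the following.
\begin{itemize}
\item In a key round, $i$ and $j$ measure, and $A'$ is their pair of outcomes.
\item In a test of $(i,j)$, the test is run, except that $a,b$ are stored in $D$ and not yet announced. Here $A'$ has one padding bit if the test is won and $1+\lambda$ if it is lost.
\item In any other test, nothing more is done yet, and $A'$ is one padding bit.
\end{itemize}
Nothing passes from $D$ to $E$, so the condition of (F5) holds. We claim that
\begin{equation}\label{hM}
h_{\mathcal M}\ge g_0-7\beta .
\end{equation}

Take any input state and absorb $\tilde E$ into $E$. The type of the round is public, so $2^{-\beta\Hd_{1+\beta}(A'|E')}$ is an average over types. Put $\chi=1-\theta(g_0-7\beta)$. Since $\chi\le2^{-\beta(g_0-7\beta)}$, it suffices to bound this average by $\chi$. A round claimed before $(i,j)$ is called contributes $2^{-\beta}\le1-\theta+\theta^2/2\le\chi$.

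Now condition on $(i,j)$ being called. Let $\tau$ be the state at that moment, $e$ its probability of losing the test, and $u=\Hd_{1+\beta}(a|E)_\tau$ for setting $0$. Agent $i$ claims with probability $\gamma$, independently of $\tau$.

If she does not claim, the contribution is at most $2^{-\beta u}$. Indeed, in a key round, discarding the outcome of $j$ can only increase it, by (F2). If a later pair claims, replacing the padding bit by a virtual measurement of $a$ can only increase it, because a bit has entropy at most one. What remains is $a$ together with the output of a channel on $E$, and (F1) applies. Theorem~\ref{single} and (F3) give
\[
2^{-\beta u}\le1-\theta u+\theta^2/2\le\chi+\theta\mu e .
\]

If she claims, the second inequality in (F2) bounds the contribution by
\[
2^{-\beta}\big(1-e+e\,2^{-\beta\lambda}\big)\le\chi-e\,2^{-\beta}(1-2^{-\beta\lambda}).
\]
Since $\theta(1+\lambda_0/2)\le\beta(1+\mu)/\gamma=\xi/2$, we have
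\[
\gamma\,2^{-\beta}(1-2^{-\beta\lambda})\ge\gamma\theta\lambda_0(1-\theta-\theta\lambda_0/2)\ge\theta\mu(1+\xi)(1-\xi/2)\ge\theta\mu .
\]
Thus the two contributions, with weights $1-\gamma$ and $\gamma$, average to at most $\chi$. This proves Eq.~\eqref{hM}.

\smallskip\noindent\emph{Second part.} The rest of a test round consists of channels on $E$ and one announcement by each of $i$ and $j$. We append one padding bit for each announcement. This part does not decrease $\Hu_\alpha(A|E)$.

To see this, take the reference state $\sigma$ block diagonal in the transcript, as (F1) permits, and work in one block. Channels on $E$ are covered by (F1). An announcement $o$ splits $\rho_E^a$ as $\rho_E^{a,0}+\rho_E^{a,1}$. Use the new reference $\sigma\otimes I/2$. After summing over the padding bit, the terms belonging to $a$ are
\[
\sum_o2\,Q_\alpha\big(\tfrac12\rho_E^{a,o}\big\|\tfrac12\sigma\big)=\sum_oQ_\alpha(\rho_E^{a,o}\|\sigma)\le Q_\alpha(\rho_E^a\|\sigma),
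\]
as required.

\smallskip\noindent\emph{Removing the padding.} By Lemma~\ref{chain}, after $N$ rounds $\Hu_\alpha(A|E)\ge N(g_0-7\beta)$. The transcript determines the number of padding bits, and each of them multiplies the terms of that transcript by $2^{-(\alpha-1)}$. If Step~2 is passed, there are at most $6\xi N+\lambda q\gamma N$ of them. Moreover,
\[
g_0-7\beta-6\xi-\lambda q\gamma\ge g(q)-7\beta-6\xi-\xi\mu q-q\gamma\ge g(q)-8\xi .
\]
So the passing part of the state, without padding, satisfies
\[
\sum_{\ba_i,\ba_j}Q_\alpha(\rho_E^{\ba_i\ba_j}\|\sigma)\le2^{-(\alpha-1)N[g(q)-8\xi]}
\]
for some state $\sigma$. Let $t$ be the trace of the passing part. If $t\le\delta^2$, approximate it by zero. Otherwise apply (F4) to $\rho/t$ with smoothing $\delta/\sqrt t$, which gives a smooth min-entropy of at least $\kappa_1+\log t$. Multiplying the smoothed state by $t$ gives a $\kappa_1$-bounded state within $2\delta\sqrt t\le2\delta$ in trace norm. \eop

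\subsection*{Conditioning on the sum}

The next lemma says that an adversary who predicts a random hash of a string $f$ gains little from being told all of $f$. Its first step is an operator form of the list-size bound behind the Goldreich--Levin theorem \cite{GL}.

\begin{lemma}\label{know}
Let the state of classical $(a,f)$ and $E$ be $\kappa$-bounded, where $f\in\F_2^N$. A uniform $V\in\F_2^{\nu\times N}$ is published, and an instrument $\{\mathcal E^V_y\}_y$ on $E$ outputs $y\in\F_2^\nu$. The subnormalised state on the event $y=Vf$ is within $2\sqrt2\,\delta$, in trace norm, of a state in which $a$ is $(\kappa-2\nu)$-bounded given $(E,V,f)$.
\end{lemma}

\pf Let $M^V_y$ be the POVM of the instrument and let $P_f=\E_VM^V_{Vf}$. For $u\in\F_2^\nu$ put $O^V_u=\sum_y(-1)^{u\cdot y}M^V_y$, so that $\|O_u^V\|\le1$. Fourier inversion gives
\[
P_f-2^{-\nu}I=2^{-\nu}\sum_{u\ne0}\E_V(-1)^{u\cdot Vf}O^V_u .
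\]
For fixed $u\neq0$, the functions $V\mapsto(-1)^{u\cdot Vf}$ are orthonormal as $f$ varies. Bessel's inequality therefore gives, for every vector $\psi$,
\[
\sum_f\big\|\E_V(-1)^{u\cdot Vf}O_u^V\psi\big\|^2\le\|\psi\|^2 .
\]
The triangle inequality then yields $\sum_f(P_f-2^{-\nu}I)^2\le I$. Let $\Pi_f$ project onto the eigenvalues of $P_f$ above $2^{1-\nu}$. Then $\Pi_f\le2^{2\nu}(P_f-2^{-\nu}I)^2$, so
\[
\sum_f\Pi_f\le2^{2\nu}I .
\]

The passing state has components $\mathcal N_f(\rho^{af})$, where $\mathcal N_f=\E_V\ketbra{V}{V}\otimes\mathcal E^V_{Vf}$. Replace them by $\mathcal N_f(\Pi_f\rho^{af}\Pi_f)$. These operators are bounded by $2^{-\kappa}\mathcal N_f(\Pi_f\sigma\Pi_f)$, and $\sum_f\Tr\mathcal N_f(\Pi_f\sigma\Pi_f)\le2^{2\nu}$. So the new state is $(\kappa-2\nu)$-bounded with $f$ in the side information.

To bound the change, let $\Gamma$ be a Stinespring operator of $\mathcal N_f$, so that $\Gamma^\dagger\Gamma=P_f\le I$, and let $\psi$ purify $\rho^{af}$. Then
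\[
\|\Gamma\psi-\Gamma\Pi_f\psi\|^2\le2^{1-\nu}\|\psi\|^2 .
\]
For any vectors, $\|\ketbra{v}{v}-\ketbra{v'}{v'}\|_1\le(\|v\|+\|v'\|)\|v-v'\|$. Hence this component changes by at most $2\sqrt2\,\delta\Tr\rho^{af}$. Summing over $a$ and $f$ completes the proof. \eop

\subsection*{Hashing with dishonest contributions}

We adapt the collision-entropy proof of the leftover hash lemma \cite{Tom}.

\begin{lemma}\label{hash}
Let the state of $a\in\F_2^N$ and $E$ be $\kappa$-bounded. A decreasing chain of subspaces of prescribed dimensions, starting from $\F_2^N$, is announced step by step. Each subspace is either chosen by an instrument on $E$ or drawn uniformly inside its predecessor. Suppose the codimensions of the uniform steps add up to at least $N-\kappa+\nu$. Let the rows of $G$ be the reduced echelon basis of the last subspace. Then $Ga$ is within $\delta$, in trace norm, of being uniform and independent of $E$ and the chain.
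\end{lemma}

\pf For Hermitian $O$ supported on $\operatorname{supp}\sigma$, put $\|O\|_\sigma^2=\Tr(O\sigma^{-1/2}O\sigma^{-1/2})$. This quantity does not increase when a channel is applied to both $O$ and $\sigma$. That follows from (F1), since for small $t$
\[
Q_2(\sigma+tO\|\sigma)=\Tr\sigma+2t\Tr O+t^2\|O\|^2_\sigma .
\]
Let $\hat\rho(u)=\sum_a(-1)^{u\cdot a}\rho^a$. Index the blocks of $\rho$ and $\sigma$ by the chain $\omega$ announced so far, let $U_\omega$ be its last member, and apply every step to both $\rho$ and $\sigma$. Define
\[
\Omega=\sum_\omega\ \sum_{u\in U_\omega\setminus\{0\}}\|\hat\rho_\omega(u)\|^2_{\sigma_\omega}.
\]
Initially, Parseval's identity gives $\Omega\le2^N\sum_a\|\rho^a\|^2_\sigma\le2^{N-\kappa}$. A step of Eve does not increase $\Omega$, by monotonicity applied to each $u$ separately. A uniform step of codimension $c$ retains each nonzero $u$ with probability at most $2^{-c}$, so it multiplies $\Omega$ by at most $2^{-c}$. Hence $\Omega\le2^{-\nu}$ at the end.

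Let $\ell$ be the final dimension and $O_{\omega,K}=\sum_{a:Ga=K}\rho^a_\omega-2^{-\ell}\sum_a\rho_\omega^a$. Parseval's identity gives $\sum_{\omega,K}\|O_{\omega,K}\|_{\sigma_\omega}^2=2^{-\ell}\Omega$. H\"older's inequality gives $\|O\|_1\le\sqrt{\Tr\sigma}\,\|O\|_\sigma$. By Cauchy--Schwarz, $\sum_{\omega,K}\|O_{\omega,K}\|_1\le\sqrt\Omega\le\delta$. \eop

\section*{Annexure-III}

\subsection*{Proof of Theorem \ref{keys}}

(a) Fix honest $i<j$, and replace the state after Step~2 by the $\kappa_1$-bounded state of Lemma~\ref{raw}. The two devices are never used again.

Boundedness is preserved by completely positive trace-nonincreasing maps on $E$, and by publicly determined permutations of the secret values, such as the correction in Step~3. Publishing $c$ bits computed from the two strings lowers $\kappa$ by at most $c$, as one sees by tensoring $\sigma$ with $I/2^c$. In Steps~3 and~4, agents $i$ and $j$ publish $2d+2m\nu$ such bits.

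In the check for $(i,j)$, the matrix $V$ is uniform, and the XOR $y$ of the other agents' messages is produced from $E$ before $i$ and $j$ answer. The check is passed exactly when $y=Vf$, where $f=\ba_i\oplus\ba_j$. We apply Lemma~\ref{know} at this point. At the end of Step~4, the passing state is therefore within $(2+2\sqrt2)\delta$ of one in which $\ba_i$ is $\kappa_2$-bounded given $(E,f)$, where
\[
\kappa_2=\kappa_1-2d-2m\nu-2\nu .
\]
Since $1/\beta=2m(1+\mu)/\xi^2$, $\xi\le1/8$ and $\nu\ge3$,
\[
(\nu+1)(1+1/\beta)+(2m+3)\nu\le\frac{3m(1+\mu)(\nu+1)}{\xi^2}\le4(1+\mu)\xi N .
\]
Hence $N-\kappa_2+\nu\le\Delta$.

In both versions of Step~5 the uniform steps have total codimension at least $\Delta$. By Lemma~\ref{hash}, $K_i$ is within a further $\delta$ of being uniform and independent of $(E,f)$. Since $K_j=K_i\oplus Gf$, such a state is invariant under the channel $\mathcal T_{ij}$ that adds one uniform string to both $K_i$ and $K_j$. The other honest keys are computed from $E$. Therefore
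\[
\|\rho-\mathcal T_{ij}(\rho)\|_1\le2(3+2\sqrt2)\delta\le12\delta .
\]
Finally, $\mathcal T$ is the composition of the $k-1$ channels $\mathcal T_{ij}$ that join one fixed honest agent to the others. Channels contract the trace norm, so $\frac12\|\rho-\mathcal T(\rho)\|_1\le6n\delta\le2^{-S}$.

(b) If the corrected strings do not sum to zero, the first check is passed with probability $2^{-\nu}$. This proves the first claim.

For a $p$-good implementation the rounds are independent, and an abort requires one of the following events. The first three probabilities follow from Chernoff bounds.
\begin{itemize}
\item There are more than $2\xi N$ tests. This has probability at most $\exp(-\xi N/3)$.
\item Some pair loses more than $q\gamma N$ tests. For each pair this has probability at most $\exp(-\xi^2\gamma N/2q)=\exp(-\nu/2q)$.
\item The string $\bigoplus_l\ba_l$ has weight above $qN$. This has probability at most $\exp(-2\xi^2N)$.
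\item Another string of weight at most $qN$ has the same syndrome. This has probability at most $2^{Nh(q)-d}$.
\end{itemize}
Each of these $m+3$ bounds is at most $2^{-\nu}$, and $(m+3)2^{-\nu}\le2^{-S}$.

(c) In the stated limit $\xi\to0$. Convexity gives $\mu\xi\le g(p)-g(q)\to0$. Hence $\Delta/N\to1-g(p)+2h(p)=1-R(p)$, and both rates follow. \eop

\subsection*{Proof of Theorem \ref{guess}}

Protocol~\ref{KD} does not use the roles, so its aborting branch is independent of them. On the other branch, replace $\rho$ by $\mathcal T(\rho)$. By Theorem~\ref{keys}(a), this changes the final state by at most $2^{-S}$ in trace distance. By Lemma~\ref{ideal}, we may then take all Parity calls to be ideal.

An ideal call depends only on the XOR of the honest inputs. It is therefore irrelevant which honest agent runs the sender's program. This settles the case of a broadcast.

In Protocol~\ref{AEG}, the sender's program does not refer to $s$ or $r$ before round $T$. The joint state of Eve, the devices, $T$ and the verdict at the start of round $T$ is thus the same for all $(s,r)$. From then on the devices send nothing to Eve, and she sees three kinds of values.
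\begin{itemize}
\item A call in Step~2 for an honest agent gives a fresh uniform string, because of that agent's mask.
\item A call in Step~4 gives a fresh uniform bit, because of the sender's mask.
\item A call in Step~2 for a dishonest agent $l$ gives an encoding of $X$, except that it encodes \textsc{keep} if $l=r$ and $t=T$.
\end{itemize}
Their joint distribution does not depend on $s$, nor on $r$ if $r$ is honest. With ideal keys, any guess of a uniform sender is therefore correct with probability at most $1/k$, and the theorem follows. \eop

\subsection*{Proof of Theorem \ref{fid}}

We use the following result of Kaniewski \cite{Kan}. For any two binary measurements per party there are local channels, depending only on the local measurements, that map every state of CHSH value $b$ to a two-qubit state of EPR fidelity at least
\[
\varphi(b)=1-\frac{4+5\sqrt2}{16}\,(2\sqrt2-b).
\]
Note that $\varphi(1)<0$ and $\varphi(b_*)\ge F_0:=1-4p-\zeta$.

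Assume first that the keys are ideal and that Protocol~\ref{KD} has not aborted. Consider the auxiliary process in which all $L$ rounds are tests. Let $\mathsf G_t$ be the event that no counter has been below $-\Theta$ before round $t$. Then $\Pr[\mathsf{acc}\,|\,T=t]=\Pr[\mathsf G_t]$. We claim that
\begin{equation}\label{compare}
\E[\mathbf 1_{\mathsf{acc}}F\,|\,T=t]\ge\E[\mathbf 1_{\mathsf G_t}\varphi(b_t)\,|\,P_t=(s,r)],
\end{equation}
where the right side refers to the auxiliary process.

Up to round $t$, the two experiments differ only in the words sent to $s$ and $r$ in that round, and these words are masked. Condition on the earlier classical history and on Eve's shifts in Step~2. Their distribution, and the conditional state of Eve and the devices, are the same in both experiments. They are also independent of $x$, $y$ and the encoding randomness of those two words. In Step~4, Eve sees only an independent uniform bit before choosing her shift. There are two cases.

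\emph{One of $s,r$ is already idle, or her word is shifted.} By Lemma~\ref{code}, a fresh random bit enters $c_t$ with probability at least $3/4$. The conditional mean of $b_t$ is then at most $1$, so that of $\varphi(b_t)$ is negative, while $F\ge0$.

\emph{Neither is idle and neither word is shifted.} Let $c'$ be the XOR of the other honest agents' bits and Eve's shift in Step~4. It is produced without touching the two devices and in the same way in both experiments. In the test, $c_t$ is the XOR of $c'$ and the two outcomes. The mean of $b_t$ is thus the CHSH value of the two devices, with the sender's observables multiplied by $(-1)^{c'}$. When $T=t$, the devices are left in that same state, unmeasured, and the sender learns $c_T=c'$. Kaniewski's bound applies for each value of $c'$.

Since $\varphi$ is affine, the two cases prove Eq.~\eqref{compare}.

A counter falls by less than $7$ in one round. So in every run of the auxiliary process,
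\[
\sum_{t=1}^L\mathbf 1_{\mathsf G_t}\mathbf 1_{P_t=(s,r)}(b_t-b_*)\ge-\Theta-7 .
\]
Take expectations. The event $P_t=(s,r)$ has probability $1/[n(n-1)]$ and is independent of $\mathsf G_t$, and the slope of $\varphi$ is less than one. Averaging Eq.~\eqref{compare} over $t$ therefore gives
\[
\E[\mathbf 1_{\mathsf{acc}}(F-F_0)]\ge-n^2(\Theta+7)/L .
\]
This remains true when the aborting branch of Protocol~\ref{KD} is included. The left side is the expectation of an observable with spectrum in $[-F_0,1-F_0]$, so returning to the real keys lowers it by at most $2^{-S}$. Dividing by $\Pr[\mathsf{acc}]$ gives the stated bound.

For honest agents with correct keys and a $p$-good implementation, the scores of each pair are independent. They take values $\pm4$ and have mean at least $2\sqrt2(1-2p)=b_*+\zeta$. By Hoeffding's lemma, $\exp(-\zeta C/8)$ is a supermartingale, where $C$ is the counter of the pair. By the maximal inequality, the counter ever falls below $-\Theta$ with probability at most $\exp(-\zeta\Theta/8)\le2^{-S}/n^2$. A union bound over the pairs, together with Theorem~\ref{keys}(b), completes the proof. \eop

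\subsection*{Proof of Theorem \ref{converse}}

Let Eve measure the purification in an orthonormal basis, and let $C$ consist of her outcome and the transcript. Purify all local operations and local randomness, including the inputs. Conditioned on $C$, the state shared by agent $1$ and the other agents is pure. Its Schmidt rank is at most $2^N$, since local operators cannot increase it.

The other agents estimate $x_1$ by $\hat x$, the XOR of the output and $x_2$. Holevo's bound gives $I(x_1:\hat x\,|\,C)\le N$. Fano's inequality gives $H(x_1|\hat x)\le1+\eta\ell$. By secrecy, $x_1$ can be coupled to a uniform string independent of $C$, from which it differs with probability at most $\eta$. A second use of Fano's inequality gives $H(x_1|C)\ge\ell-1-\eta\ell$. Hence $N\ge(1-2\eta)\ell-2$. \eop

\end{document}
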